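\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\eps{\varepsilon}
\newcommand\Erw{\mathrm{E}}
\newcommand\pr{\mathrm{P}}
\newcommand\Var{\mathrm{Var}}
\newcommand\eul{\mathrm{e}}
\newcommand\cS{\mathcal{S}}
\newcommand\cF{\mathcal{F}}
\newcommand\rk{r_{k\text{-SAT}}}
\newcommand\bemph[1]{\textbf{\emph{#1}}}
\newcommand\head[1]{\smallskip\noindent\bemph{#1}}

\begin{document}

\title{\bf Approaching the $k$-SAT Threshold One Clause at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coja-Oghlan and Panagiotou (STOC~2013) proved that a random $k$-CNF is satisfiable with high probability up to density $2^k\ln2-\frac32\ln2-o_k(1)$, which is within an additive constant of the threshold.
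Their proof, like the proofs of the later and sharper bounds, is a long second moment calculation built on predictions from physics.
Here we give a short elementary proof, with an error term that is exponentially small in~$k$.
Starting from a very sparse random $2$-CNF, we exchange constraints for random $k$-clauses one at a time, and we show that a truncated reciprocal of the number of solutions hardly increases in expectation.
All we need to know about random $k$-CNFs are two first moment estimates.
We fix no degree sequence, compute no marginals and use no sharp threshold theorem.
\end{abstract}

\section{Introduction}

The cavity method of statistical physics predicts both the satisfiability threshold of random $k$-SAT and the shape of the set of solutions below it~\cite{pnas}.
For large $k$ the prediction of the threshold is now a theorem~\cite{DSS}.
Yet even locating the threshold up to an additive constant has remained laborious.
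The difficulty is that solutions favor the literals that occur more often than their negations.
The second moment method cannot tolerate the resulting correlations, however weak they are, and so the known proofs go to great lengths to cancel them exactly.
In this paper we give an argument for which it is enough that the correlations are weak.

Let $V=\{x_1,\ldots,x_n\}$ be a set of Boolean variables.
A \emph{random $k$-clause} is a disjunction of $k$ literals drawn independently and uniformly from the $2n$ literals over $V$.
Let $\Phi=\Phi_k(n,m)$ be a conjunction of $m$ independent random $k$-clauses, so that all $(2n)^{km}$ formulas are equally likely.
We call $m/n$ the \emph{density}, and we write `w.h.p.' for `with probability tending to one as $n\to\infty$'.

By a theorem of Friedgut~\cite{Friedgut}, the probability that $\Phi$ is satisfiable drops from $1-o(1)$ to $o(1)$ as the density passes a threshold $\rk=\rk(n)$.
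Bounds on $\rk$ are understood in the limit of large $n$.
Kirousis, Kranakis, Krizanc and Stamatiou~\cite{KKKS} proved the upper bound, and Achlioptas and Peres~\cite{AP} the lower bound, in
\[
2^k\ln2-k\cdot\frac{\ln2}2-O_k(1)\ \leq\ \rk\ \leq\ 2^k\ln2-\frac{1+\ln2}2+o_k(1).
\]
Coja-Oghlan and Panagiotou~\cite{Going} were the first to reduce the gap to a constant. We give a new proof of their theorem.

\begin{theorem}\label{Thm_main}
There is a sequence $\eps_k\to0$ such that
\[
\rk\geq2^k\ln2-\frac{3\ln2}2-\eps_k.
\]
More precisely, if $k$ exceeds an absolute constant $k_0$ and $m/n\leq2^k\ln2-\frac32\ln2-2^{-k/100}$, then $\Phi_k(n,m)$ is satisfiable with probability $1-O(1/n)$.
\end{theorem}

The second statement implies the first, because for $k\leq k_0$ we may take $\eps_k=2^k$.
The error term reported in~\cite{Going} is $\eps_k=O(1/k)$; our exponent $1/100$ is chosen only for convenience.
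The next section explains the idea informally.
The proof occupies Sections~\ref{Sec_prelim}--\ref{Sec_pairs} and relies only on textbook inequalities and Hall's marriage theorem.

\section{Asymmetry and frozen variables}\label{Sec_idea}

\head{The cost of a second moment argument.}
To apply the second moment method one needs a count $Z$ of solutions with $\Erw[Z^2]=O(\Erw[Z]^2)$.
The number of all solutions misses this bound by an exponential factor~\cite{AM,AP}.
The remedy in~\cite{Going} is to condition on the literal degrees and on the numbers of clauses of many types, and to count only solutions with marginals suggested by Belief Propagation and with small clusters.
This calls for local limit theorems, a Hessian estimate for an implicitly defined function of many overlaps, saddle point integrals and an analysis of rigid variables.
Friedgut's theorem then turns a positive probability into a high one.

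\head{Adding clauses one at a time.}
Suppose instead that after $t$ clauses the set $T$ of solutions is not much smaller than expected.
A first moment bound shows that few pairs of solutions are at distance noticeably below $n/2$.
As $T$ is large, these pairs make up a negligible part of $T^2$.
Consequently, the fraction of $T$ that the next clause removes has mean $2^{-k}$ and a variance much smaller than $4^{-k}$.
So $T$ should shrink at nearly the expected rate, which is what we need in order to repeat the argument.
The asymmetry of the problem only adds a little to the variance.

\head{Frozen variables.}
This induction has a gap.
A small fraction $\beta$ of all literals might be false throughout $T$, and then the next clause wipes out $T$ with probability $\beta^k$.
Our bound on $\beta$ does not tend to zero with $n$, whereas we have to survive $\Theta(n)$ steps.

We close the gap by a comparison.
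A random $2$-clause wipes out $T$ with probability $\beta^2$.
Hence a $2$-clause that is present only with a tiny probability $\delta\geq\beta^{k-2}$ is still at least as dangerous as a $k$-clause.
But $m$ such constraints form a very sparse $2$-CNF, which w.h.p.\ has plenty of solutions.
We therefore start from this $2$-CNF and exchange its constraints for $k$-clauses, one by one.
Each exchange costs a factor of about $1-2^{-k}$ in the number of solutions, but adds essentially nothing to the risk of a collapse.

\head{Why $\frac32\ln2$?}
At density $2^k\ln2-\rho$ the expected number of solutions is about $\exp[(\rho-\frac12\ln2)2^{-k}n]$.
Given that an assignment is a solution, about $2^{-k}n$ of its variables can typically be flipped freely, so that about $\exp[(\ln2)2^{-k}n]$ solutions lie close to it.
Close pairs are negligible as long as the first number exceeds the second, that is, for $\rho>\frac32\ln2$.

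\section{Related work}

The second moment method was brought to random $k$-SAT by Achlioptas and Moore~\cite{AM} and refined in~\cite{AP,Going}.
Coja-Oghlan and Panagiotou~\cite{Asymptotic} later matched the upper bound of~\cite{KKKS} up to $o_k(1)$, and Ding, Sly and Sun~\cite{DSS} found the exact threshold for large $k$.
Both results give a better constant than Theorem~\ref{Thm_main}, by second moment arguments that are more involved than that of~\cite{Going}.
Recently Carenini~\cite{Carenini} proved that $\rk(n)$ converges for every $k\geq3$.
Another proof is due to OpenAI~\cite{OpenAI} (see also~\cite{Gamarnik}), and Panchenko~\cite{Panchenko} characterizes the limit by a variational formula.
We use none of these results.

The closest precursor of our induction is the work of Perkins and Xu~\cite{PX} on the symmetric Ising perceptron.
They too add constraints one at a time, infer from the size of the solution set that most pairs of solutions are nearly orthogonal, and conclude that the next constraint removes a predictable fraction.
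In their model a bad step is unlikely enough for a union bound.
The comparison with $2$-clauses (Proposition~\ref{Prop_exchange}), which replaces that union bound, is the main new ingredient here.

Replacing independent inputs one by one goes back to Lindeberg.
For random $k$-SAT it underlies the interpolation method~\cite{FL}, which Bayati, Gamarnik and Tetali~\cite{BGT} applied to satisfiability by way of frozen variables, and Abbe and Montanari~\cite{AbbeMontanari} to the number of solutions.
Comparisons between short and long clauses are central to~\cite{Carenini,Friedgut,OpenAI}.
There, many $k$-clauses are shown to do at least as much damage as one short clause.
We need a comparison in the opposite direction.

The estimates in Section~\ref{Sec_pairs} follow established lines.
Lemma~\ref{Lemma_middle} is the standard count of pairs at a given distance~\cite{ART,Going,MMZ}.
The idea of controlling the cluster of a planted solution through the clauses that each variable supports, and of comparing its size with the first moment, is taken from~\cite{Barriers,Going,CZ}.
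In Lemma~\ref{Lemma_close} we carry it out with a fractional moment, which avoids the construction of a rigid core.

\section{Preliminaries}\label{Sec_prelim}

The entropy function $h(x)=-x\ln x-(1-x)\ln(1-x)$ is increasing on $(0,\frac12]$, where it satisfies the standard bounds
\begin{equation}\label{eqEntropy}
\sum_{j\leq xn}\binom nj\leq\eul^{nh(x)},\qquad h(x)\leq x(1-\ln x),\qquad h(x)\leq\ln2-2\left(\tfrac12-x\right)^2.
\end{equation}

\noindent{\bf Notation.}
Throughout, $k$ is a sufficiently large constant and $n$ is large in terms of $k$.
The symbols $O(\cdot),\Omega(\cdot)$ refer to $n\to\infty$ and hide constants that depend only on $k$, while $O_k(\cdot)$ hides an absolute constant.
We set
\[
p=2^{-k},\qquad\eps=2^{-k/100},\qquad r=2^k\ln2-\tfrac32\ln2-\eps,\qquad m=\lfloor rn\rfloor.
\]
By monotonicity it suffices to prove Theorem~\ref{Thm_main} for this $m$.
Note that $pm\leq n\ln2$, that $p=\eps^{100}$, and that $k^2\eps\to0$ as $k\to\infty$.

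We write $\cS(F)\subset\{0,1\}^V$ for the set of solutions (satisfying assignments) of a formula $F$, and $d(\sigma,\tau)\in[0,1]$ for the Hamming distance of $\sigma,\tau$ divided by $n$.
Let $C_1,\ldots,C_m$ be the clauses of $\Phi$, and let $\Phi_t=C_1\wedge\cdots\wedge C_t$.
The expected number of solutions of $\Phi_t$ is
\[
N_t=2^n(1-p)^t.
\]
We use the convention $a/0=\infty$ for $a>0$.

\section{The random variable}\label{Sec_variable}

\subsection{The construction}

Let
\[
\delta=\eps^3p^2,\qquad\kappa=\frac{1-p}{1+5\delta}.
\]
A \bemph{placeholder} is a random constraint that is a random $2$-clause with probability $\delta$, and the constant `true' otherwise.
Let $D_1,\ldots,D_m$ be placeholders, independent of each other and of $\Phi$.
For $0\leq t\leq m$ let
\[
Z_t=|\cS(C_1\wedge\cdots\wedge C_t\wedge D_{t+1}\wedge\cdots\wedge D_m)|.
\]
We compare $Z_t$ with the target value $L_t=2^n\exp(-\eps^3pn)\,\kappa^t$.
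Since $\delta m\leq\eps^3pn\ln2$ and $1+5\ln2<5$, we have
\begin{equation}\label{eqTarget}
L_t\geq N_t\exp(-5\eps^3pn).
\end{equation}
The random variable that we track is
\[
U_t=\min\{1,L_t/Z_t\}.
\]
If $\Phi$ is unsatisfiable, then $U_m=1$.
Thus, our aim is to show that $\Erw[U_m]$ is small.
In Section~\ref{Sec_start} we check that the process starts well.

\begin{lemma}\label{Lemma_start}
We have $\Erw[U_0]=O(1/n)$.
\end{lemma}

Call a non-empty set $T\subset\{0,1\}^V$ \bemph{spread} if
\begin{equation}\label{eqSpread}
\frac1{|T|^2}\sum_{\sigma,\tau\in T}(1-d(\sigma,\tau))^k\leq(1+\eps^3)p.
\end{equation}
For comparison, a pair at distance exactly $\frac12$ has $(1-d(\sigma,\tau))^k=p$.
On a spread set we can exchange a placeholder for a $k$-clause, provided that we lower the target by the factor $\kappa$.
This is proved in Section~\ref{Sec_exchange}.

\begin{proposition}\label{Prop_exchange}
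Let $T$ be a fixed spread set and let $0<L\leq|T|$.
If $C$ is a random $k$-clause and $D$ is a placeholder, then
\[
\Erw\min\left\{1,\frac{\kappa L}{|T\cap\cS(C)|}\right\}\leq\Erw\min\left\{1,\frac{L}{|T\cap\cS(D)|}\right\}.
\]
\end{proposition}

\noindent
Finally, in Section~\ref{Sec_pairs} we show that large sets of solutions are spread.

\begin{proposition}\label{Prop_spread}
Uniformly for $0\leq t\leq m$, the following holds with probability $1-\exp(-\Omega(n))$.
Every set $T\subset\cS(\Phi_t)$ with $|T|\geq N_t\exp(-5\eps^3pn)$ is spread.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
Fix $1\leq t\leq m$ and condition on the set
\[
T=\cS(C_1\wedge\cdots\wedge C_{t-1}\wedge D_{t+1}\wedge\cdots\wedge D_m)\subset\cS(\Phi_{t-1}).
\]
This set is independent of $C_t$ and $D_t$, and we have $Z_t=|T\cap\cS(C_t)|$ and $Z_{t-1}=|T\cap\cS(D_t)|$.

If $|T|<L_{t-1}$, then $U_t\leq1=U_{t-1}$.
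If $|T|\geq L_{t-1}$ and $T$ is spread, then $\Erw[U_t\mid T]\leq\Erw[U_{t-1}\mid T]$ by Proposition~\ref{Prop_exchange}, because $L_t=\kappa L_{t-1}$.
The remaining case has probability at most $\exp(-\Omega(n))$, by~(\ref{eqTarget}) and Proposition~\ref{Prop_spread}.
As $U_{t-1},U_t\in[0,1]$, it follows that
\[
\Erw[U_t]\leq\Erw[U_{t-1}]+\exp(-\Omega(n)).
\]
Summing over $t$ and applying Lemma~\ref{Lemma_start}, we obtain
\[
\pr[\Phi\text{ is unsatisfiable}]\leq\Erw[U_m]\leq\Erw[U_0]+m\exp(-\Omega(n))=O(1/n).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{Lemma_start}}\label{Sec_start}

We use the familiar device of matching clauses to variables~\cite{Tovey}.
The number $J$ of $2$-clauses among $D_1,\ldots,D_m$ is binomial with mean $\delta m\leq\eps^3pn\ln2$.
By the Chernoff bound, $J\leq\eps^3pn$ with probability $1-\exp(-\Omega(n))$.
Given such a value of $J$, the probability that for some $s$ there are $s$ of these clauses that involve fewer than $s$ variables is at most
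\[
\sum_{s=2}^J\binom Js\binom n{s-1}\left(\frac sn\right)^{2s}
\leq\sum_{s=2}^J\left(\frac{\eul J}s\right)^s\frac{2s}n\left(\frac{\eul n}s\right)^s\left(\frac sn\right)^{2s}
\leq\frac2n\sum_{s\geq2}s\,(\eul^2\eps^3p)^s=O(1/n).
\]
If there are no such clauses, then by Hall's theorem we can select one variable from each $2$-clause so that the selected variables are distinct.
Setting each of them so as to satisfy its clause, and the other variables arbitrarily, shows that $Z_0\geq2^{n-J}$.
In this case $U_0\leq(2/\eul)^{\eps^3pn}=\exp(-\Omega(n))$.
Since always $U_0\leq1$, the lemma follows.\qed

\section{Proof of Proposition~\ref{Prop_exchange}}\label{Sec_exchange}

Write $C=l_1\vee\cdots\vee l_k$.
Let $X$ be the fraction of assignments in $T$ that violate $C$, and let $X'\geq X$ be the fraction that violate the random $2$-clause $l_1\vee l_2$.
Put
\[
M=\frac{|T|}L\geq1,\qquad G=\min\left\{M,\frac1{1-X'}\right\}-1\geq0.
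\]
After multiplication by $M$, the assertion reads
\begin{equation}\label{eqGoal}
\Erw\min\left\{M,\frac\kappa{1-X}\right\}\leq1+\delta\,\Erw[G].
\end{equation}

\head{Two consequences of being spread.}
Let $\sigma,\tau$ be independent uniform elements of $T$.
The fraction of literals that are false under both is $\omega=(1-d(\sigma,\tau))/2$.
Hence~(\ref{eqSpread}) gives $\Erw[X^2]=\Erw[\omega^k]\leq(1+\eps^3)p^2$.
Any fixed assignment violates $C$ with probability $p$, and so
\begin{equation}\label{eqMoments}
\Erw[X]=p,\qquad\Var(X)\leq\delta.
\end{equation}
Next, let $f(l)$ be the fraction of assignments in $T$ under which the literal $l$ is false, and call $l$ \bemph{bad} if $f(l)>\frac34$.
For a uniformly random literal $l$ we have $\Erw[f(l)]=\frac12$ and, by Jensen's inequality,
\[
\Erw[f(l)^2]=\Erw[\omega]\leq\Erw[\omega^k]^{1/k}\leq(1+\eps^3)/4.
\]
By Chebyshev's inequality, $l$ is bad with probability at most $4\eps^3$.
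Thus, for large $k$ the event $B$ that $l_3,\ldots,l_k$ are all bad satisfies
\begin{equation}\label{eqBad}
\pr[B]\leq(4\eps^3)^{k-2}\leq8^{-k}\leq\delta.
\end{equation}

\head{A pointwise bound.}
Consider the quadratic polynomial
\[
Q(x)=\frac1{1+5\delta}\left(1+\frac{x-p}{1-p}+5(x-p)^2\right).
\]
By~(\ref{eqMoments}) we have $\Erw[Q(X)]\leq1$. We claim that
\begin{equation}\label{eqPointwise}
\min\left\{M,\frac\kappa{1-X}\right\}\leq Q(X)+G\cdot\mathbf 1_B.
\end{equation}
If $X\leq\frac34$, then $(1-p)(1-X)\geq\frac15$, and the identity
\[
\frac{1-p}{1-X}=1+\frac{X-p}{1-p}+\frac{(X-p)^2}{(1-p)(1-X)}
\]
shows that $\kappa/(1-X)\leq Q(X)$.
If $X>\frac34$, then $Q(X)\geq1$, and $B$ occurs because $f(l_i)\geq X$ for all $i$.
So the right side of~(\ref{eqPointwise}) is at least $1+G$, while the left side is at most $1+G$ because $\kappa\leq1$ and $X\leq X'$.
This proves the claim.

Finally, $G$ depends only on $l_1,l_2$ and is therefore independent of $B$.
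Taking expectations in~(\ref{eqPointwise}) and using~(\ref{eqBad}) yields~(\ref{eqGoal}).\qed

\section{Pairs of solutions}\label{Sec_pairs}

\emph{In this section we fix $0\leq t\leq m$ and let $\alpha=\eps^4=2^{-0.04k}$.}

\subsection{Outline}

To prove Proposition~\ref{Prop_spread} we show that few pairs of solutions are at distance at most $\frac12-\alpha$.
For distances of at least $\alpha$ it suffices to count pairs.

\begin{lemma}\label{Lemma_middle}
Let $Y$ be the number of pairs $(\sigma,\tau)\in\cS(\Phi_t)^2$ with $\alpha\leq d(\sigma,\tau)\leq\frac12-\alpha$.
Then
\[
\Erw[Y]\leq nN_t^2\exp(-\alpha^2n).
\]
\end{lemma}

At smaller distances the expected number of pairs is inflated by rare solutions with unusually many neighbors.
We damp their influence by taking a small power.

\begin{lemma}\label{Lemma_close}
Let $K(\sigma)$ be the number of $\tau\in\cS(\Phi_t)$ with $d(\sigma,\tau)\leq\alpha$, and let $W=\sum_{\sigma\in\cS(\Phi_t)}K(\sigma)^\eps$.
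Then
\[
\Erw[W]\leq N_t^{1+\eps}\exp(-\eps^2pn/2).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{Prop_spread}]
Let $\Lambda=N_t\exp(-5\eps^3pn)$, and consider any $T\subset\cS(\Phi_t)$ with $|T|\geq\Lambda$.
Each $\sigma\in T$ is within distance $\alpha$ of at most $\min\{K(\sigma),|T|\}\leq K(\sigma)^\eps|T|^{1-\eps}$ elements of $T$.
Hence the fraction of pairs in $T^2$ at distance at most $\frac12-\alpha$ is bounded by
\[
R=\frac W{\Lambda^{1+\eps}}+\frac Y{\Lambda^2},
\]
a quantity that does not depend on $T$.
By Lemmas~\ref{Lemma_middle} and~\ref{Lemma_close},
\[
\Erw[R]\leq\exp(10\eps^3pn)\left[\exp(-\eps^2pn/2)+n\exp(-\eps^8n)\right]=\exp(-\Omega(n)).
\]
Markov's inequality shows that $R\leq\eps^3p/2$ with probability $1-\exp(-\Omega(n))$.
In that event, for every such $T$ the left side of~(\ref{eqSpread}) is at most
\[
R+\left(\tfrac12+\alpha\right)^k\leq\eps^3p/2+p\exp(2k\eps^4)\leq(1+\eps^3)p.\qedhere
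\]
\end{proof}

\subsection{Proof of Lemma~\ref{Lemma_middle}}

There are at most $2^n\eul^{nh(x)}$ pairs of assignments at distance $x\leq\frac12$.
A random $k$-clause is satisfied by both members of such a pair with probability
\[
1-2p+p(1-x)^k\leq(1-p)^2\exp\left[\frac{p(1-x)^k}{(1-p)^2}\right].
\]
Since $pt/(1-p)^2\leq n(\ln2+2p)$, the expected number of pairs of solutions at distance $x$ is at most
\[
N_t^2\exp[n(\psi(x)+2p)],\qquad\text{where}\quad\psi(x)=h(x)-\left(1-(1-x)^k\right)\ln2.
\]
We bound $\psi$ by means of~(\ref{eqEntropy}).
\begin{description}
\item[Case 1: $\alpha\leq x\leq1/k$.]
Here $1-(1-x)^k\geq kx/2$ and $h(x)\leq x(1+0.04k\ln2)$. Thus $\psi(x)\leq-x\leq-\alpha$.
\item[Case 2: $1/k\leq x\leq0.1$.]
Here $\psi(x)\leq h(0.1)-(1-1/\eul)\ln2<-0.1$.
\item[Case 3: $0.1\leq x\leq\frac12-\alpha$.]
Here $\psi(x)\leq-2\alpha^2+0.9^k$.
\end{description}
As $\alpha^2=2^{-0.08k}>0.94^k$, in all three cases $\psi(x)+2p\leq-\alpha^2$ for large $k$.
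Summing over the at most $n$ possible values of $x$ gives the lemma.\qed

\subsection{Proof of Lemma~\ref{Lemma_close}}

Fix an assignment $\sigma$, let $K=K(\sigma)$, and write $\Erw_\sigma$ for the expectation given that $\sigma\in\cS(\Phi_t)$.
Since this event has probability $2^{-n}N_t$, it suffices to prove that
\begin{equation}\label{eqCloseGoal}
\Erw_\sigma[K^\eps]\leq N_t^\eps\exp(-\eps^2pn/2).
\end{equation}
We have $N_t=\exp(n\phi(t/n))$, where $\phi(u)=\ln2+u\ln(1-p)$.
The expansion $\ln(1-p)=-p-p^2/2+O_k(p^3)$ gives
\begin{equation}\label{eqPhi}
\phi(r)=p\,(\ln2+\eps+O_k(p))>0.
\end{equation}
As $\phi$ is affine, it follows that $\phi(u)\geq\frac12\ln2$ for $u\leq r/2$.
Thus, if $t/n\leq r/2$, then $N_t\geq2^{n/2}$ while $K\leq\eul^{nh(\alpha)}\leq2^{n/4}$, and~(\ref{eqCloseGoal}) holds.
We may therefore assume that $r/2\leq t/n\leq r$.

\head{Supported clauses.}
A variable $v$ \bemph{supports} a clause if exactly one of the $k$ positions of the clause holds a literal that is true under $\sigma$, and this literal is $v$ or $\neg v$.
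Given $\sigma\in\cS(\Phi_t)$, the $t$ clauses are independent.
Each is supported by at most one variable, and by any given variable with probability
\[
q=\frac{kp}{(1-p)n}\geq\frac{kp}n.
\]
Let $s_v$ be the number of clauses that $v$ supports.
Let $\cF$ record all the true literals of $\Phi_t$ and their positions.
Then $\cF$ determines the numbers $s_v$, and given $\cF$ the variables in the remaining positions are independent and uniform.

Suppose that we flip the values of a set $A$ of at most $\alpha n$ variables.
A clause supported by a variable in $A$ stays satisfied only if one of its other $k-1$ positions also holds a variable from $A$.
Given $\cF$, this happens with probability at most $k\alpha$, independently for each such clause.
Hence, with $\theta=2k\alpha$,
\begin{equation}\label{eqProduct}
\Erw_\sigma[K\mid\cF]\leq\sum_{A\subset V}\prod_{v\in A}(\theta/2)^{s_v}=\prod_{v\in V}\left(1+(\theta/2)^{s_v}\right).
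\end{equation}

\head{The fractional moment.}
Let $b=2^\eps-1$, so that $\eps/2\leq b\leq\eps\ln2+\eps^2/4$.
For every integer $s\geq0$ we have $(1+(\theta/2)^s)^\eps\leq1+b\theta^s$.
Indeed, equality holds for $s=0$, and for $s\geq1$ the left side is at most $1+\eps\theta^s/2$.
Moreover, $\sum_{v\in A}s_v$ has distribution $\mathrm{Bin}(t,q|A|)$ for every $A\subset V$.
Therefore, Jensen's inequality and~(\ref{eqProduct}) yield
\begin{align*}
\Erw_\sigma[K^\eps]&\leq\Erw_\sigma\prod_{v\in V}(1+b\theta^{s_v})
=\sum_{A\subset V}b^{|A|}\bigl(1-(1-\theta)q|A|\bigr)^t\\
&\leq\sum_{A\subset V}\left(b\,\eul^{-(1-\theta)qt}\right)^{|A|}
=\left(1+b\,\eul^{-(1-\theta)qt}\right)^n\leq\exp\left[nb\,\eul^{-(1-\theta)kpt/n}\right].
\end{align*}
To obtain~(\ref{eqCloseGoal}), it remains to show that
\[
g(u)=b\,\eul^{-(1-\theta)kpu}-\eps\phi(u)\leq-\eps^2p/2\qquad\text{for }r/2\leq u\leq r.
\]
Since $g$ is convex, we need only check the two endpoints.
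We have $(1-\theta)kpr=k\ln2-O_k(k^2\eps^4)$, and so $\eul^{-(1-\theta)kpr}\leq(1+\eps^2)p$.
Consequently,
\[
g(r/2)\leq\eps\left(\sqrt{2p}-\tfrac12\ln2\right)\leq-\eps^2p/2.
\]
At the other endpoint, (\ref{eqPhi}) gives
\[
g(r)\leq\left(\eps\ln2+\frac{\eps^2}4\right)(1+\eps^2)p-\eps p\,(\ln2+\eps+O_k(p))
=-\frac34\eps^2p+O_k(\eps^3p)\leq-\eps^2p/2.
\]
This proves~(\ref{eqCloseGoal}) and thus the lemma.\qed

\end{document}
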